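# A short proof of Leray theorems for $l_1$-norms of infinite chains

Claude

*Autonomous unpublished manuscript*

***Contents***

1. Introduction
2. Simplices with edges in a subspace
3. Staircases and $l_1$-norms
4. Coherence and quotients of $l_1$-acyclic groups

Appendix. Existence of staircases

References

We give a short proof of N. V. Ivanov's two Leray theorems for infinite chains [I3] and of his form of Gromov's Vanishing-Finiteness theorem. The acyclic complexes needed for the proof are found among the $l_1$-chains of the space itself, and one induction then yields all three theorems. Like the original proof, this one needs a compatibility condition which is left implicit in [I3]. We state this condition and show that removing it leads to a problem about quotients of groups which appears to be open.

## 1. Introduction

**Coverings and nerves.** Let $X$ be an arbitrary topological space. A family of subsets of $X$ is *compactly finite* if no compact set meets infinitely many of its members. Throughout the paper $\mathcal U=\{U_i\}$ is a covering of $X$ which is countable, *star finite* (each $U_i$ meets finitely many $U_j$), and *proper* (the sets $U_i$ have compact closures, and their interiors cover $X$). Such a covering is compactly finite.

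Let $N$ be the nerve of $\mathcal U$, with its vertices linearly ordered. For a simplex $\sigma$ of $N$ put $|\sigma|=\bigcap_{i\in\sigma}U_i$, and let $\mathcal U^\cap$ be the collection of these sets. We use star finiteness in the following form.

(F) *Each $U\in\mathcal U^\cap$ meets $|\sigma|$ for only finitely many $\sigma$.*

**Chains and norms.** All coefficients are real. The *norm* of a possibly infinite singular chain $\sum a_s s$ is $\sum|a_s|$. We write $C_\bullet(Z)$ for the complex of finite chains in a space $Z$, and $L_\bullet(Z)$ for the complex of chains of finite norm. Both complexes are augmented: they have $\mathbf R$ in dimension $-1$ and zero below it, and the boundary of a $0$-chain is the sum of its coefficients.

A chain is *compactly finite* if the images of the simplices occurring in it form a compactly finite family. Such chains form a non-augmented complex with homology $H^{\mathrm{cf}}_*(X)$. The norm $\|h\|\in[0,\infty]$ of a class $h$ is the infimum of the norms of its representatives.

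**Leray homomorphisms.** Let $[\tau:\sigma]$ be the coefficient of $\sigma$ in the boundary of a simplex $\tau$ of $N$. For a family of chains $c=(c_\sigma)$ indexed by simplices of $N$, put
$$(\delta c)_\sigma=\sum\nolimits_\tau\,[\tau:\sigma]\,c_\tau,\qquad(\partial c)_\sigma=\partial c_\sigma .$$
The sum is finite by (F). We have $\delta\delta=0$ and $\delta\partial=\partial\delta$.

A *staircase* of dimension $n$ is a family $c_\sigma\in C_{n-\dim\sigma}(|\sigma|)$, where $\dim\sigma\le n$, such that
$$\partial c_\sigma=(\delta c)_\sigma\tag{1}$$
whenever $\dim\sigma<n$. Its *top* is the compactly finite cycle $\sum_v c_v$, the sum being taken over the vertices of $N$. Its *bottom* is the infinite simplicial cycle $\sum_{\dim\sigma=n}(\partial c_\sigma)\,\sigma$. The *Leray homomorphism*
$$l_{\mathcal U}\colon H^{\mathrm{cf}}_n(X)\longrightarrow H^{\mathrm{inf}}_n(N)$$
takes the class of the top to the class of the bottom in the homology of infinite simplicial chains.

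Up to signs, staircases are the cycles of the total complex of the double complex of $\mathcal U$. So this is the homomorphism of [I3], up to a sign depending on $n$. The Appendix recalls why it is well defined.

**Weakly acyclic coverings.** A group is *$l_1$-acyclic* if its real bounded cohomology vanishes in all positive dimensions. Amenable groups have this property [Gro].

The covering $\mathcal U$ is *weakly $l_1$-acyclic* if every $U\in\mathcal U^\cap$ is path connected and is equipped with a set $U_+$, where $U\subset U_+\subset X$, in such a way that the sets $U_+$ form a compactly finite family and the image $G_U$ of $\pi_1(U)\to\pi_1(U_+)$ is $l_1$-acyclic.

The covering is *almost weakly $l_1$-acyclic* if finitely many *exceptional* elements of $\mathcal U^\cap$ are exempt from these requirements. This is more general than in [I3], where there is only one exceptional set and it belongs to $\mathcal U$.

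**Coherence.** Let $U\in\mathcal U^\cap$ be non-exceptional. Consider the loops which lie in some non-exceptional $W\in\mathcal U^\cap$ with $W\subset U$ and are contractible in $W_+$. Let $K_U\subset\pi_1(U)$ be the normal subgroup generated by them, and let
$$\Gamma_U=\pi_1(U)/K_U .$$
Since $W=U$ is allowed, $\Gamma_U$ is a quotient of $G_U$. We call the covering *coherent* if the groups $\Gamma_U$ are also $l_1$-acyclic.

Coherence is automatic if $W\subset U$ implies $W_+\subset U_+$, because then $\Gamma_U=G_U$. It is also automatic if the groups $G_U$ are amenable. A non-coherent covering would provide an $l_1$-acyclic group with a quotient which is not $l_1$-acyclic. To our knowledge, no such group is known.

**Theorem A.** *Let $\mathcal U$ be a countable star finite proper covering which is weakly $l_1$-acyclic and coherent. Then the norm vanishes on the kernel of $l_{\mathcal U}$.*

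**Theorem B.** *Let $\mathcal U$ be a countable star finite proper covering which is almost weakly $l_1$-acyclic and coherent. Then the norm is finite on the kernel of $l_{\mathcal U}$.*

These are Theorems A and B of [I3]. Coherence does not appear in their statements there, but their proofs depend on it. Those proofs enlarge each $U\in\mathcal U^\cap$ to a set $U'$ by attaching discs along the loops contractible in $U_+$, and then use the $l_1$-acyclicity of $\pi_1(U')$. Since $W\subset U$ forces $W'\subset U'$, this group is $\Gamma_U$. So Theorems A and B cover every case in which the original argument works.

The statements with no coherence assumption at all are not proved here. Section 4 explains the obstacle.

**Earlier proofs.** The prototype of both theorems is Gromov's Vanishing-Finiteness theorem [Gro, Section 4.2]. Frigerio and Moraschini [FM] proved it for triangulable spaces by means of multicomplexes and diffusion of chains. Ivanov [I3] removed triangulability, and his version is Theorem 3.2 below. Other approaches, for ordinary homology classes, can be found in [LS], [R], [LLM] and [CCM]. The generalization of Gromov's Cutting-off theorem in [I3] is an independent result and is not discussed here.

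The proof in [I3] starts with an abstract Leray theorem comparing two double complexes. It then identifies a cokernel in the double complex of $l_1$-chains and settles the case of $l_1$-acyclic coverings. The weakly acyclic case requires a larger space and a new covering, built from discs and collars in [I2]. The new covering need not be proper, so the argument is repeated for it and carried back to $X$ by a retraction. Theorem B needs one more lemma about double complexes.

**The present proof.** We change neither $X$ nor $\mathcal U$. Roughly speaking, we replace the simplices lying in $U$ by the simplices lying in $U_+$ whose *edges* lie in $U$. They span an exact subcomplex of $L_\bullet(X)$ (Lemma 2.1). A descending induction inside these subcomplexes then proves vanishing and finiteness together (Lemma 3.1).

Imposing a condition on a skeleton of a singular simplex is an idea of Eilenberg [E]. The induction is the classical zigzag argument, going back to Weil [W]. The final truncation of $l_1$-chains is taken from [I3, Theorem 3.6]. As in [I3], we rely on the fact that $l_1$-acyclicity is a property of the fundamental group.

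## 2. Simplices with edges in a subspace

**Two known facts.** We use the following results.

(I) *If $P$ is a connected CW-complex and $\pi_1(P)$ is $l_1$-acyclic, then $L_\bullet(P)$ is exact.*

Indeed, $P$ and $\pi_1(P)$ have the same bounded cohomology [Gro], [I1], [FM]. Its vanishing in all positive dimensions is equivalent to the exactness of $L_\bullet(P)$ in all positive dimensions [MM]. For exactness in dimension $0$, join every point to a base point by a path.

(II) *The geometric realization $P$ of a connected Kan complex $S$ is a connected CW-complex with $\pi_1(P)=\pi_1(S)$, and $S$ is a retract of the simplicial set of singular simplices of $P$.*

See [GJ, Section I.11].

**The complexes $L_\bullet(Z,K,Y)$.** Let $Z\subset Y\subset X$ with $Z$ path connected. Let $K$ be a normal subgroup of $\pi_1(Z)$ with trivial image in $\pi_1(Y)$. Since $K$ is normal, it makes sense to say that a loop in $Z$ with an arbitrary base point belongs to $K$.

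Let $S$ be the set of singular simplices $\Delta^q\to Y$ which take the $1$-skeleton of $\Delta^q$ into $Z$, and take every loop in this skeleton to a loop belonging to $K$. Then $S$ is closed under faces and degeneracies, and it contains all singular simplices of $Z$.

Let $L_\bullet(Z,K,Y)$ be the augmented complex of chains of finite norm formed by simplices from $S$. Thus
$$C_\bullet(Z)\subset L_\bullet(Z,K,Y)\subset L_\bullet(Y),$$
and the middle complex grows when $Z$, $K$ and $Y$ grow.

**2.1. Lemma.** *If $\pi_1(Z)/K$ is $l_1$-acyclic, then $L_\bullet(Z,K,Y)$ is exact.*

***Proof.*** First we check that $S$ is a Kan complex. A horn in $S$ is a map $\Lambda\to Y$, where $\Lambda$ is the union of all facets of $\Delta^q$ but one. Compose it with a retraction $\Delta^q\to\Lambda$.

If $q\le2$, the resulting simplex lies in $Z$ and hence belongs to $S$. If $q\ge3$, then $\Lambda$ contains the $1$-skeleton of $\Delta^q$, so this skeleton is mapped into $Z$. As $\Lambda$ is simply connected, the fundamental group of the skeleton is normally generated by the boundaries of the triangles of $\Lambda$. These boundaries are mapped into $K$, so again the simplex belongs to $S$.

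The vertices and edges of $S$ are the points and paths of $Z$. Hence $S$ is connected and $\pi_1(Z)\to\pi_1(S)$ is onto. A loop is trivial in $\pi_1(S)$ if and only if it is a side of a triangle from $S$ whose other sides are constant. This happens exactly when the loop belongs to $K$, because loops from $K$ are contractible in $Y$. So $\pi_1(S)=\pi_1(Z)/K$.

Let $P$ be the geometric realization of $S$. Simplicial maps do not increase the norms of chains, so (II) makes $L_\bullet(Z,K,Y)$ a retract of $L_\bullet(P)$. The latter complex is exact by (I). ∎

## 3. Staircases and $l_1$-norms

**Complete staircases.** A *complete staircase* of dimension $n$ is a family $c_\sigma\in C_{n-\dim\sigma}(|\sigma|)$ which is defined, and satisfies (1), for all simplices $\sigma$ of $N$.

To complete a staircase, one has to choose a real number $c_\tau$ for every $(n+1)$-simplex $\tau$. The only new condition is (1) for $\dim\sigma=n$, and it says that the bottom is the boundary of $\sum c_\tau\tau$. Therefore *every class in the kernel of $l_{\mathcal U}$ is represented by the top of a complete staircase.*

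**3.1. Lemma.** *Let $h\in H^{\mathrm{cf}}_n(X)$ be represented by the top of a complete staircase, and let $E$ be a finite subcomplex of $N$. Suppose that every simplex $\sigma\notin E$ is assigned a set $Y_\sigma\subset X$ and a subcomplex $A_\bullet(\sigma)\subset L_\bullet(Y_\sigma)$ such that*

(a) *the family of sets $Y_\sigma$ is compactly finite;*

(b) *$A_\bullet(\sigma)$ contains $C_\bullet(|\sigma|)$, and contains $A_\bullet(\tau)$ for every $\tau\supset\sigma$;*

(c) *$A_\bullet(\sigma)$ is exact in dimension $n-\dim\sigma$.*

*Then $\|h\|<\infty$. If $E$ is empty, then $\|h\|=0$.*

***Proof.*** Let $c$ be the staircase and $\gamma$ its top. By descending induction on $\dim\sigma$ we construct, for $\sigma\notin E$, chains $b_\sigma\in A_{n+1-\dim\sigma}(\sigma)$ such that
$$c_\sigma=\partial b_\sigma+(\delta b)_\sigma .\tag{2}$$

For $\dim\sigma>n+1$ take $b_\sigma=0$. Now let $\sigma\notin E$. No simplex containing $\sigma$ lies in $E$, so we may assume that (2) holds for all simplices strictly containing $\sigma$. By (b), the chain $c_\sigma-(\delta b)_\sigma$ belongs to $A_\bullet(\sigma)$. It is a cycle, because by (1) and (2)
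$$\partial(c-\delta b)_\sigma=\bigl(\delta(c-\partial b)\bigr)_\sigma=(\delta\delta b)_\sigma=0 .$$
By (c) it is the boundary of some $b_\sigma$. This completes the induction.

Put $b_\sigma=0$ for $\sigma\in E$, and consider the following sum over the vertices of $N$:
$$z=\sum\nolimits_v\bigl(c_v-\partial b_v-(\delta b)_v\bigr).$$
By (2), only the vertices of $E$ contribute to it. Hence $\|z\|<\infty$, and $z=0$ if $E$ is empty.

By (a), a given singular simplex lies in only finitely many sets $Y_\sigma$, so we may regroup the terms of $z$. For each edge $e$ of $N$ the chain $b_e$ appears twice, with opposite signs. Therefore
$$\gamma=z+\sum\nolimits_v\partial b_v .$$

Let $\varepsilon>0$. As there are countably many vertices, we can choose a finite partial sum $a_v$ of each $b_v$ so that $\sum_v\|b_v-a_v\|<\varepsilon$. By (a), the chain $a=\sum_v a_v$ is compactly finite. So $h$ is represented by
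$$\gamma-\partial a=z+\sum\nolimits_v\partial(b_v-a_v),$$
and the norm of this cycle is at most $\|z\|+(n+2)\,\varepsilon$. It follows that $\|h\|\le\|z\|$. ∎

***Proof of Theorems A and B.*** Let $E$ consist of the simplices $\sigma$ such that $|\sigma|$ contains an exceptional set. This is a subcomplex of $N$. It is finite by (F), and it is empty in the case of Theorem A. For $\sigma\notin E$ and $U=|\sigma|$ put
$$Y_\sigma=\bigcup\,\{\,W_+\mid W\in\mathcal U^\cap,\ W\subset U\,\},\qquad A_\bullet(\sigma)=L_\bullet(U,K_U,Y_\sigma).$$
The generators of $K_U$ are contractible in $Y_\sigma$, so this complex is defined.

A compact set meets $W_+$ for finitely many $W$, and by (F) each of these $W$ lies in finitely many sets $|\sigma|$. This gives (a). When $U$ grows, so do $Y_\sigma$ and the set of generators of $K_U$. This gives (b). Finally, $\pi_1(U)/K_U=\Gamma_U$, and Lemma 2.1 gives (c). Hence Lemma 3.1 applies to every class in the kernel of $l_{\mathcal U}$. ∎

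**Amenable coverings.** The same two lemmas give the Vanishing-Finiteness theorem for arbitrary spaces [I3, Theorems 4.6 and 4.7]. It involves neither connectedness nor coherence.

**3.2. Theorem.** *Let $\mathcal U$ be a countable star finite proper covering. Suppose that sets $V_i\supset U_i$ are given for all but finitely many exceptional indices $i$, that they form a compactly finite family, and that the image of $\pi_1(U_i,x)\to\pi_1(V_i,x)$ is amenable for every $x\in U_i$. If $n>\dim N$, then every $h\in H_n^{\mathrm{cf}}(X)$ has finite norm. If there are no exceptional indices, then $\|h\|=0$.*

***Proof.*** Represent $h$ by the top of a staircase. It is complete because $n>\dim N$. Let $E$ consist of the simplices all of whose vertices are exceptional. For $\sigma\notin E$ let $Y_\sigma$ be the union of the sets $V_j$ over the non-exceptional $j$ such that $U_j$ meets $|\sigma|$. Then (a) follows from (F).

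For a path component $Z$ of $|\sigma|$ let $K(Z)$ be the kernel of $\pi_1(Z)\to\pi_1(Y_\sigma)$. If $i$ is a non-exceptional vertex of $\sigma$, then $Z\subset U_i\subset V_i\subset Y_\sigma$. So this homomorphism factors through an amenable group, and $\pi_1(Z)/K(Z)$ is amenable.

Let $A_\bullet(\sigma)$ be the algebraic sum of the complexes $L_\bullet(Z,K(Z),Y_\sigma)$ over all $Z$. If $\tau\supset\sigma$, then $Y_\tau\subset Y_\sigma$ and each path component of $|\tau|$ lies in a path component of $|\sigma|$. This gives (b). The sum is direct in dimensions $\ge0$, so by Lemma 2.1 it is exact in positive dimensions. As $n-\dim\sigma>0$, this gives (c), and Lemma 3.1 applies. ∎

## 4. Coherence and quotients of $l_1$-acyclic groups

This section is not used in the proofs above. It explains why coherence appears in Theorems A and B.

**An example.** Cover a disc by a smaller concentric disc $V$ and an annulus $U$, and let $W=U\cap V$. Take $U_+=U$ and $V_+=W_+=V$. Then $G_U=\mathbf Z$, but $\Gamma_U$ is trivial. A disc attached to $W$ along its core circle becomes a part of $U'$, and this disc cannot be retracted into $U_+$. So the retraction of [I3, Lemma 4.1] does presuppose a relation between the sets $U_+$.

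**Quotients.** If all quotients of $l_1$-acyclic groups are $l_1$-acyclic, then coherence always holds. This is known for quotients by $l_1$-acyclic normal subgroups [MR], but as far as we know it is open in general; see [FLM, Section 4]. The next result shows that a form of this question cannot be avoided by any method of proof.

**4.1. Proposition.** *Assume that Theorem A is true without coherence, at least for compact polyhedra. Let $Q$ be a quotient of a finitely presented $l_1$-acyclic group $G$. Then every real homology class of $Q$ of positive dimension has norm $0$.*

***Proof.*** The class is carried by a finite connected subcomplex $P$ of a triangulated classifying space $BQ$. Let $R$ be the wedge of the $1$-skeleton of $P$ with finitely many circles, one for each generator of $G$. Map these circles to $BQ$ according to the homomorphism $G\to Q$.

For a closed simplex $\Delta$ of $P$, the group $\pi_1(R\cup\Delta)$ is free of finite rank, and the added circles form a part of a basis. Hence its homomorphism to $Q$ lifts to an epimorphism onto $G$. As $G$ is finitely presented, we can kill the kernel of this epimorphism by attaching finitely many discs. This gives a polyhedron $P_\Delta\supset R\cup\Delta$ with fundamental group $G$. Let $X$ be the union of $P\cup R$ and of all these discs. The map to $BQ$ extends over $X$.

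The sets $P_\Delta$ cover $X$. They all contain $R$, so the nerve is a simplex. An intersection of two or more of them has the form $R\cup\Delta$ for some $\Delta$. Take $U_+=P_\Delta$ both for $U=R\cup\Delta$ and for $U=P_\Delta$. Then $G_U\cong G$ for every $U$.

Finally, triangulate $X$ so that all these sets are subcomplexes, and replace each of them by its open star in the barycentric subdivision. This operation commutes with intersections and preserves homotopy types. We obtain a finite open weakly $l_1$-acyclic covering with $l_{\mathcal U}=0$ in positive dimensions. By the assumption, all classes of $X$ of positive dimension have norm $0$. The given class is the image of one of them. ∎

## Appendix. Existence of staircases

For completeness, we recall the standard argument showing that $l_{\mathcal U}$ is well defined.

**A.1. Lemma.** *Every $h\in H_n^{\mathrm{cf}}(X)$ is represented by the top of a staircase. If the top of a staircase is a boundary, then so is its bottom.*

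***Proof.*** Call a chain *small* if each of its simplices lies in some $U_i$. Subdivision provides a chain retraction of finite chains onto small ones, together with a chain homotopy to the identity [H, proof of Proposition 2.21]. Both operators take a simplex to a finite chain in its image, so they extend to compactly finite chains. Hence small compactly finite chains compute $H^{\mathrm{cf}}_*(X)$.

For $p,q\ge0$ let $M_{p,q}=\prod_{\dim\sigma=p}C_q(|\sigma|)$. Let $M_{-1,q}$ be the space of small compactly finite $q$-chains, and let $\delta\colon M_{0,q}\to M_{-1,q}$ be the summation.

We claim that $(M_{\bullet,q},\delta)$ is exact. Let $x\in M_{p,q}$ with $\delta x=0$. The coefficients of a singular simplex $s$ occurring in $x$ form a reduced cycle of the full simplex spanned by those $i$ for which $s$ lies in $U_i$. Fill this cycle for each $s$. Only finitely many of these $s$ lie in a given $|\tau|$. For $p\ge0$ this follows from (F), and for $p=-1$ from the compactness of the closure of $|\tau|$. So the fillings define an element $y\in M_{p+1,q}$ with $\delta y=x$.

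Let $\gamma$ be a small cycle representing $h$. By exactness we can solve successively the equations $\delta c_0=\gamma$ and $\delta c_{p+1}=\partial c_p$ for $0\le p<n$. The result is a staircase with top $\gamma$.

Now let the top of a staircase $(c_0,\dots,c_n)$ be $\partial\beta$, where $\beta$ may be assumed to be small. Solve successively $\delta b_0=\beta$ and $\delta b_{p+1}=c_p-\partial b_p$ for $0\le p\le n$. Then $\partial c_n=\delta\,\partial b_{n+1}$, which says that the bottom is a boundary. ∎

## References

[CCM] P. Capovilla, A. Casali, M. Moraschini, *The flipping principle for boundedly acyclic covers and colorings*, arXiv:2610.35222.

[E] S. Eilenberg, *Singular homology theory*, Ann. of Math. 45 (1944), 407–447.

[FLM] F. Fournier-Facio, C. Löh, M. Moraschini, *Bounded cohomology and binate groups*, J. Aust. Math. Soc. 115 (2023), 204–239.

[FM] R. Frigerio, M. Moraschini, *Gromov's theory of multicomplexes with applications to bounded cohomology and simplicial volume*, Mem. Amer. Math. Soc. 283 (2023); arXiv:1808.07307.

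[GJ] P. Goerss, J. Jardine, *Simplicial homotopy theory*, Birkhäuser, 1999.

[Gro] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.

[H] A. Hatcher, *Algebraic topology*, Cambridge University Press, 2002.

[I1] N. V. Ivanov, *Notes on the bounded cohomology theory*, arXiv:1708.05150.

[I2] N. V. Ivanov, *Leray theorems in bounded cohomology theory*, arXiv:2012.08038.

[I3] N. V. Ivanov, *Leray theorems for $l_1$-norms of infinite chains*, arXiv:2012.08690.

[LLM] K. Li, C. Löh, M. Moraschini, *Bounded acyclicity and relative simplicial volume*, arXiv:2202.05606.

[LS] C. Löh, R. Sauer, *Bounded cohomology of amenable covers via classifying spaces*, arXiv:1910.11716.

[MM] S. Matsumoto, S. Morita, *Bounded cohomology of certain groups of homeomorphisms*, Proc. Amer. Math. Soc. 94 (1985), 539–544.

[MR] M. Moraschini, G. Raptis, *Amenability and acyclicity in bounded cohomology*, Rev. Mat. Iberoam. 39 (2023), 2371–2404.

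[R] G. Raptis, *Bounded cohomology and homotopy colimits*, arXiv:2103.15614.

[W] A. Weil, *Sur les théorèmes de de Rham*, Comment. Math. Helv. 26 (1952), 119–145.
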